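# The Hummel–Scheinberg–Zalcman conjecture for exponents near one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hummel, Scheinberg and Zalcman conjectured in 1977 that a zero-free $f=\sum a_kz^k\in H^p$ satisfies $|a_n|\le(2/e)^{1-1/p}\|f\|_p$. We prove this for every $n\ge1$, with all equality cases, when $1<p<p_0$, where $p_0>1$ is an absolute constant. For $p=\infty$, which is Krzyż's problem, we lower the best bound valid for all $n$ from $0.9991\ldots$ to $0.8277\ldots$.

## 1. Introduction

For $1<p\le\infty$ put $s=1-1/p$. Let $M_n(s)$ be the supremum of $|a_n|$ over all $f=\sum a_kz^k\in H^p$ with $\|f\|_p\le1$ and no zeros in the unit disk $\mathbb D$. The function
$$f_{n,p}(z)=\Big(\frac{(1+z^n)^2}{2}\Big)^{1/p}\exp\Big(-s\,\frac{1-z^n}{1+z^n}\Big)$$
shows that $M_n(s)\ge(2/e)^s$. Hummel, Scheinberg and Zalcman [HSZ] conjectured that equality holds for all $n\ge1$. The case $p=\infty$ is Krzyż's conjecture.

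**Previous results.** For finite $p$ the conjecture is known for $n=1$ (Brown [B]) and $n=2$ (Suffridge [Su], who also studied the form of the extremals). For $p=\infty$ it is known for $n\le5$ (see [MSUV]), for $n=6$ (Wikström [W]) and for $n=7$ (Xie [X]). The bounds valid for all $n$ are $M_n(1)\le0.99987\ldots$ (Horowitz [H]) and $M_n(1)\le0.99917\ldots$ (Ermers [E]).

Krushkal has announced proofs for $p\ge2$ by Teichmüller-space methods; see [K]. The recent papers [LZ, M, W, X] continue to treat Krzyż's conjecture as open, and so do we. Apart from such announcements, we know of no $p>1$ for which the conjecture had been proved for all $n$.

**Theorem 1.** *There is an absolute constant $p_0>1$ such that for $1<p<p_0$, every $n\ge1$ and every zero-free $f\in H^p$,*
$$|a_n|\le(2/e)^{1-1/p}\|f\|_p .$$
*Equality holds exactly for the constant multiples of $f_{n,p}(\xi z)$, $|\xi|=1$.*

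Since $\|f\|_p$ increases with $p$, it follows that $\sup_nM_n(s)<1$ for every $p>1$. At the other endpoint we obtain an explicit bound.

**Theorem 2.** *If $f$ is holomorphic and $0<|f|\le1$ in $\mathbb D$, then for every $n\ge1$,*
$$|a_n|\le\frac1{\sqrt3}\Big(\frac53-\frac{\sqrt3-1}{\pi}\Big)=0.8277\ldots$$

We do not prove the conjecture for $p\ge p_0$, and in particular we do not reach Krzyż's constant $2/e=0.7357\ldots$. The constant $p_0$ is effective, but our proof gives a value very close to $1$, which we have not computed.

**Method.** Xie [X] turns a phase identity for extremals, due to MacDonald [M] and Stupin [St], into information on the masses of their atoms. He uses this to exclude, for $n=7$, extremals with fewer than $n$ atoms. The entropy inequality conjectured by Agler and McCarthy [AM] and proved by Lei and Zhang [LZ] then applies.

We extend the phase identity and the mass formula to $H^p$. Instead of excluding small supports directly, we use these identities to show that the entropy inequality still holds when atoms are missing. Differentiation in $p$ then converts the entropy bound into the coefficient bound. (For a fixed polynomial, differentiation in the exponent is also used in [AM, Z].) No machine computation is needed.

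Throughout, $m$ is normalized measure on the circle $\mathbb T$, $\langle g\rangle=\int g\,dm$, and $e_0=1-\log2$. The letter $C$ denotes absolute constants, which never depend on $n$.

## 2. The phase identity in $H^p$

Let $q=\sum q_kz^k$ be a polynomial of degree $n$ with $\|q\|_2=1$ and no zeros in $\mathbb D$. Put $y=zq'/(nq)$. Summing over the zeros $W$ of $q$,
$$1-2y(z)=\frac1n\sum_W\frac{W+z}{W-z},\tag{2.1}$$
so $\operatorname{Re}y\le\frac12$ in $\mathbb D$. On $\mathbb T$ define
$$h=|q|^2,\qquad b=1-2\operatorname{Re}y,\qquad D(\zeta)=\frac1n\Big\|\frac{q-q(\zeta)}{z-\zeta}\Big\|_2^2=\frac1n\sum_{l=1}^n\Big|\sum_{k\ge l}q_k\zeta^k\Big|^2,$$
$$V=D-h|y|^2,\qquad A=hb+2D .$$
By (2.1), $nb$ is the sum of the Poisson kernels at the points $1/\overline W$ with $|W|>1$. Thus $b$ is smooth and nonnegative.

We have $nD=\sum\min(j,k)q_j\bar q_k\zeta^{j-k}$ and $nhy=\sum jq_j\bar q_k\zeta^{j-k}$. Hence
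$$\rho:=hy-D=\sum_{k=1}^n\frac kn\hat h(k)\zeta^k,\qquad A=h-2\operatorname{Re}\rho=\sum_{|k|\le n}\Big(1-\frac{|k|}n\Big)\hat h(k)\zeta^k.\tag{2.2}$$
In particular $\langle A\rangle=1$.

The average of the $n$ inner sums in the definition of $D$ is $qy$, so $V\ge0$ by Cauchy–Schwarz. Therefore
$$0\le V\le A,\qquad 2A\ge h\,(1+|1-2y|^2)=h+hb^2+\frac{(\partial_\theta h)^2}{n^2h}.\tag{2.3}$$
The function $V$ is a trigonometric polynomial of degree at most $n$, with mean
$$\Gamma:=\langle V\rangle=\sum_k\frac kn\Big(1-\frac kn\Big)|q_k|^2 .$$

Call $q$ **$s$-stationary** if its zeros $\zeta_1,\dots,\zeta_N$ on $\mathbb T$ are simple and there are $\lambda_j>0$ such that
$$hX=hb+2sD,\qquad\text{where}\quad X(\zeta)=\frac1n\sum_{j=1}^N\frac{2\lambda_j}{|\zeta-\zeta_j|^2}.\tag{2.4}$$
Since $D\not\equiv0$, this forces $N\ge1$.

**Proposition 3.** *Let $0<s\le1$. Extremals for $M_n(s)$ exist, and each has the form*
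$$f=\eta\,q^{2(1-s)}\exp\Big(-\sum_j\lambda_j\frac{\zeta_j+z}{\zeta_j-z}\Big),\qquad|\eta|=1,$$
*where $q$ is $s$-stationary with masses $\lambda_j$.*

*Proof.* Existence follows from the theorems of Montel and Hurwitz. An extremal has norm one, and we may assume $a_n=M:=M_n(s)$. Define $h$ by
$$Mh=\operatorname{Re}\Big(a_n+2\sum_{k=1}^na_{n-k}\bar\zeta^k\Big).$$
It has mean one and degree exactly $n$, because $a_0\ne0$. For a real measure $\nu$, let $H_\nu=\int\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)$. Then
$$\frac d{dt}\Big|_{t=0}\operatorname{Re}\,[z^n]\,fe^{tH_\nu}=M\int h\,d\nu.$$

If $s<1$, take $d\nu=u\,dm$ with $u$ a real trigonometric polynomial. The derivative of the norm is $\langle|f|^pu\rangle$, so extremality gives $|f|^p=h$ on $\mathbb T$. If $s=1$, take $\nu=-\delta_\zeta$ and $t\ge0$ to get $h\ge0$.

In both cases the Fejér–Riesz theorem gives $h=|q|^2$ with $q$ as above. Moreover $f=\eta q^{2(1-s)}e^{-H_\mu}$, where $\mu\ge0$, and $\mu$ is singular if $s<1$. The variation $\nu=\mu$ is admissible for both signs of $t$, so $\int h\,d\mu=0$. Thus $\mu=\sum\lambda_j\delta_{\zeta_j}$ with $\lambda_j\ge0$.

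Let $\Pi$ be the polynomial equal to $z^nh$ on $\mathbb T$. Then $f=M\Pi+O(z^{n+1})$. Also
$$\frac{zf'}f=2(1-s)ny-\sum_j\frac{2\lambda_j\zeta_jz}{(\zeta_j-z)^2},$$
and the zeros of $\Pi$ cancel the poles of this function. Hence $\Pi\,zf'/f-z\Pi'$ is a polynomial divisible by $z^{n+1}$.

On $\mathbb T$ we have $zf'/f=n(2(1-s)y+X)$ and $z\Pi'/\Pi=n(1+y-\bar y)$. So $h(X-b-2sy)$ has only positive frequencies. Adding $2s\rho$, the same is true of the real function $hX-hb-2sD$, which therefore vanishes.

At a zero of $q$ on $\mathbb T$ we have $D>0$, so $hX$ has a positive limit. Hence the zero is simple and its mass is positive. ∎

Letting $\zeta\to\zeta_j$ in (2.4) gives the $H^p$ form of Xie's mass formula:
$$\lambda_jD(\zeta_j)=\lambda_jV(\zeta_j)+\frac snD(\zeta_j).\tag{2.5}$$

**Lemma 4.** *Let $q$ be $s$-stationary. Let $S$ be any set of indices, and let $c$ be the part of the sum $X$ with $j\in S$. Then*
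$$(1-2s)\langle hb\rangle\le\langle hc\rangle+2\sum_{j\notin S}\lambda_jV(\zeta_j).$$

*Proof.* Put $B=\langle hb\rangle$. Multiply $-\partial_\theta^2\log h=-\sum_W\partial_\theta^2\log|\zeta-W|^2$ by $h$ and integrate.

A zero $\zeta_j$ contributes $\langle2h/|\zeta-\zeta_j|^2\rangle=2nD(\zeta_j)$. For $|W|>1$, the function $\partial_\theta^2\log|\zeta-W|^2$ is obtained from the Poisson kernel at $1/\overline W$ by the Fourier multiplier $|k|$. This multiplier sends $h$ to $n(h-A)$. Thus
$$\langle(\partial_\theta h)^2/h\rangle=2n\sum_jD(\zeta_j)-n^2\langle b(h-A)\rangle .$$
The left side is at most $n^2$ by (2.3). Hence $\frac2n\sum_jD(\zeta_j)\le1+B$.

Now integrate (2.4), and use $2\langle D\rangle=1-B$ and (2.5):
$$B+s(1-B)=\langle hc\rangle+2\sum_{j\notin S}\lambda_jD(\zeta_j)\le\langle hc\rangle+2\sum_{j\notin S}\lambda_jV(\zeta_j)+s(1+B).\qquad∎$$

## 3. Entropy and the proof of Theorem 1

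Define
$$\omega=\operatorname{Re}\frac1{1-y}=\frac{1+b}{2|1-y|^2},\qquad\Psi=h\log\frac h\omega-h+\omega,\qquad K(y)=2\int_0^1\frac{t\,dt}{1-ty}.$$
Since $1/(1-y)$ is bounded in $\mathbb D$ and $y(0)=0$, we have $\langle\omega\rangle=1$. The following bounds are elementary:
$$\omega(1+b)\le2,\qquad\Psi\ge(\sqrt h-\sqrt\omega)^2,\qquad\operatorname{Re}K(y)\ge\frac1{2(1+|y|)^2}.\tag{3.1}$$
All our errors will be measured against the *defect*
$$\Delta=\langle\Psi\rangle+\langle V\operatorname{Re}K(y)\rangle\ge0 .$$

The next lemma adapts the argument of [LZ] to polynomials that may have zeros off the circle.

**Lemma 5.** *For every $q$ as in Section 2,*
$$\langle h\log h\rangle\ge e_0+\Delta-\tfrac56\langle h\log(1+b)\rangle .$$

*Proof.* The function $K(y)$ is bounded and holomorphic in $\mathbb D$, so $\langle\rho K(y)\rangle=0$ by (2.2). On $\mathbb T$ we have $\rho=hy(y+b)-V$. Since $y^2K(y)=-2y-2\log(1-y)$,
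$$\operatorname{Re}[y(y+b)K(y)]=\log\omega-e_0+b\Theta-\log(1+b),\qquad\Theta:=1+\operatorname{Re}[yK(y)].$$
Together with $\langle h\log h\rangle=\langle\Psi\rangle+\langle h\log\omega\rangle$, this gives
$$\langle h\log h\rangle=e_0+\Delta-\big\langle h\,(b\Theta-\log(1+b))\big\rangle .$$

Put $a=(1+b)/2=1-\operatorname{Re}y$. Then
$$\Theta=-1+2\int_0^1\operatorname{Re}\frac{dt}{1-ty}\le-1+\frac{2\log a}{a-1}\le-1+\frac2{\sqrt a}.$$
With $u=\sqrt{1+b}\ge1$, we get $(2+b)\Theta\le2\sqrt2(u+1/u)-1-u^2$. The right side decreases for $u\ge1$, so it is at most $4\sqrt2-2<11/3$. Therefore
$$b\Theta\le\frac{11}6\cdot\frac{2b}{2+b}\le\frac{11}6\log(1+b).\qquad∎$$

The main estimate is the following. It is proved in Sections 4 and 5.

**Proposition 6.** *There is an absolute $s_0\in(0,1)$ such that every $s$-stationary polynomial with $0<s\le s_0$, of any degree, satisfies $\langle h\log(1+b)\rangle\le\frac{11}{10}\Delta$. Consequently*
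$$\langle h\log h\rangle\ge e_0+\Delta/12 .$$

*Proof of Theorem 1.* Fix $n$ and put $G(s)=\log M_n(s)+e_0s$. Then $0\le G(s)\le e_0s$.

The function $G$ is upper semicontinuous on $(0,1)$. Indeed, if $s_k\to s$, the corresponding extremals form a normal family. Any limit has $|a_n|\ge2/e$, so it is zero-free, and its $p$-means on the circles $|z|=r<1$ are at most one.

Let $f$ be an extremal at $s<1$, so that $|f|=h^{1-s}$ on $\mathbb T$. As $s'\to s$,
$$\log\|f\|_{1/(1-s')}=(1-s')\log\langle h^{(1-s)/(1-s')}\rangle=(s'-s)\langle h\log h\rangle+o(|s'-s|).$$
Using a multiple of $f$ as a competitor at $s'$ gives
$$G(s')\ge G(s)+(s-s')\big(\langle h\log h\rangle-e_0\big)+o(|s'-s|).\tag{3.2}$$

Suppose $G(s_1)>0$ for some $s_1\le s_0$, and choose $\tau>0$ with $G(s_1)>\tau s_1$. Then $G(s)-\tau s$ attains its maximum on $(0,s_1]$ at some point $s$. By Propositions 3 and 6 and (3.2), it is strictly larger just to the left of $s$. This is a contradiction, so $G=0$ on $(0,s_0]$. The inequality follows with $p_0=1/(1-s_0)$.

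If $s<s_0$, then (3.2) applied on both sides of $s$ shows that every extremal has $\langle h\log h\rangle=e_0$. Hence $\Delta=0$, so $V=0$ and $q=q_0+q_nz^n$. Since $q$ has a zero on $\mathbb T$, we have $|q_0|=|q_n|$. By (2.5), all $n$ masses equal $s/n$. Thus $f$ is a rotation of $f_{n,p}$. ∎

## 4. Local estimates

In this section and the next we substitute $e^{iz/n}$ for the disk variable, where $z=x+it$. Functions on $\mathbb T$ become $2\pi n$-periodic functions on $\mathbb R$. Now $\langle\cdot\rangle$ is the mean over a period, $m(E)$ is the density of a periodic set, and $|I|$ is length.

Let $P_t$ be convolution with $t/(\pi(x^2+t^2))$. For $g\ge0$ we shall often use Harnack's inequalities
$$P_tg(x')\le e^{|x-x'|/t}P_tg(x),\qquad P_tg\le\max(t/t',t'/t)\,P_{t'}g .$$

Let $x_j$ run over all real zeros of $h$, with the masses extended periodically. Since $q$ is outer, and by (2.1),
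$$y(z)=-\frac1{2\pi}\int_{\mathbb R}\frac{\log h(u)}{(u-z)^2}\,du,\qquad1-2\operatorname{Re}y(x+it)=P_tb(x)+\sum_j\frac{2t}{(x-x_j)^2+t^2}.\tag{4.1}$$
The first formula is unchanged if $h$ is multiplied by a constant.

For a periodic measure $\nu$ put $\mathcal C\nu(z)=\int(u-z)^{-2}d\nu(u)$. Then
$$X=\mathcal C\sigma,\qquad\sigma=\sum_j2n\lambda_j\delta_{x_j}.$$
By (2.2), $A$ is the convolution of $h$ with $(1-\cos x)/(\pi x^2)$. Hence $A\le CP_1h$.

Next, $\partial_tP_t\log h=-2\operatorname{Re}y\ge-1$. So if $h(a)\ge\delta>0$, then
$$P_t[\log^+(\delta/h)](a)\le t+P_t[\log^+(h/\delta)](a).\tag{4.2}$$
At such a point, (4.1), (4.2) and Jensen's inequality give
$$2t\,|y(a+it)|\le P_t|\log(h/\delta)|(a)\le t+2\log\big(1+P_th(a)/\delta\big).\tag{4.3}$$
The harmonic function $\operatorname{Re}\sqrt{1-y}$ is at least $|1-y|^{1/2}/\sqrt2$. Therefore
$$P_t\big[|1-y|^{1/2}\big](a)\le\sqrt2\,|1-y(a+it)|^{1/2}.\tag{4.4}$$

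Call the intervals $[2\pi k,2\pi(k+1))$ *cells*. Summing over the $n$ cells $J$ in a period and using Bernstein's $L^1$ inequality,
$$\frac1n\sum_J\sup_JV\le\langle V\rangle+2\pi\langle|V'|\rangle\le8\Gamma.\tag{4.5}$$

Put $h^*=\sup_{t>0}P_th$ and $h_\sharp=h\mathbf 1_{\{h>8\}}$.

**Lemma 7.** *There is an absolute $\delta_0\in(0,1)$ such that the following hold.*

*(a) $\langle h_\sharp\rangle\le4\Delta$, and $m\{h^*>T\}\le C\Delta/T$ for $T\ge16$. For every periodic set $E$, $\langle\mathbf 1_EA\rangle\le C(m(E)+\Delta)$.*

*(b) The union $\mathcal H$ of the components of $\{h<\delta_0\}$ of length at least $1$ satisfies $m(\mathcal H)\le C\Delta$.*

*(c) $\Gamma\le C\Delta$.*

*Proof.* (a) Where $h>8$, (3.1) gives $\Psi\ge h/4$. The other claims follow from $h\le8+h_\sharp$, the weak-type maximal inequality, and $A\le CP_1h$.

(b) Let $I=(a,a+t)$ be such a component, so $h(a)=\delta_0$. If $P_th(a)>48$, then $I\subset\{h^*>16\}$, and (a) accounts for all such $I$.

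Otherwise (4.3) gives $|1-y(a+it)|\le\Lambda:=2+\log(1+48/\delta_0)$. By (4.4), $|1-y|\le C\Lambda$ on at least half of $I$. On that half $\omega\ge1/(2C^2\Lambda^2)\ge4\delta_0$, if $\delta_0$ is fixed small enough. Hence $\Psi\ge\delta_0$ there. Summing over these components proves (b).

(c) The cells contained in $\mathcal H$ or in $\{h^*>16\}$ contribute at most $C\Delta$ to $\langle V\rangle$, by (a), (b) and $V\le A$.

Any other cell $J$ contains a point $a$ with $h(a)\ge\delta_0$ and $P_1h(a)\le16e^{2\pi}$. By (4.3) and (4.4), there is an absolute $Y$ such that $|y|>Y$ on at most $1/16$ of $J$. By (4.5), these subsets contribute at most $\Gamma/2$ in total.

Finally, $\{|y|\le Y\}$ contributes at most $2(1+Y)^2\Delta$, by (3.1). Thus $\Gamma\le C\Delta+\Gamma/2$. ∎

The next lemma is a version of the level-set argument of Horowitz [H].

**Lemma 8.** *Let $\nu\ge0$ be a periodic measure carried by an open periodic set $O$. If $\mathcal C\nu\le\lambda$ on $F=\mathbb R\setminus O$, then*
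$$\langle\mathbf 1_F\,\mathcal C\nu\rangle\le\lambda\,m(O).$$
*If $\nu$ consists of finitely many atoms per period, then for $0<s\le1$,*
$$\langle\min(\mathcal C\nu,s)\rangle\le\sqrt s\,\langle\min(\mathcal C\nu,1)\rangle .$$

*Proof.* For the first claim we may assume $F\ne\emptyset$. If $u$ lies in a component $(a,a')$ of $O$, then
$$\int_F\frac{dx}{(x-u)^2}\le\frac1{u-a}+\frac1{a'-u}\le\frac{a'-a}2\Big(\frac1{(u-a)^2}+\frac1{(a'-u)^2}\Big).$$
The $\nu$-integral of the right side over $(a,a')$ is at most $\lambda(a'-a)$. Sum over the components in a period, and use Fubini's theorem and periodicity.

For the second claim put $g(\lambda)=\langle\min(\mathcal C\nu,\lambda)\rangle$. The first claim, with $O=\{\mathcal C\nu>\lambda\}$, gives $g(\lambda)\le2\lambda m(O)=2\lambda g'(\lambda)$ for almost every $\lambda$. So $g(\lambda)/\sqrt\lambda$ is nondecreasing. ∎

## 5. Proof of Proposition 6

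Fix a small $\varepsilon>0$. We show that
$$\langle h\log(1+b)\rangle\le(1+C\varepsilon)\Delta\tag{5.1}$$
whenever $s$ is below a threshold depending only on $\varepsilon$. Constants $C$ do not depend on $\varepsilon$, and constants $C_\varepsilon$ depend only on $\varepsilon$. Choosing $\varepsilon$ with $C\varepsilon\le1/10$ then proves the proposition.

The plan is as follows. Up to a small error, $b$ is the part of $X$ produced by large masses. These masses lie essentially in long intervals where $h$ is small, and such intervals contribute enough to $\Delta$ to pay for $b$.

### Step 1. The exceptional set

Put $\delta=\varepsilon^2\le\delta_0$. By Lemma 7(b) and the pigeonhole principle, there is $r=\varepsilon^{-4k}$, with $1\le k\le\lceil\varepsilon^{-4}\rceil$, such that the components of $\{h<\delta\}$ with length in $(r,r\varepsilon^{-4}]$ have total density at most $C\varepsilon^4\Delta$. Put
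$$R=r/\varepsilon,\qquad L=r/\varepsilon^3\le C_\varepsilon .$$

Call a component of $\{h<\delta\}$ *long* if its length exceeds $r$, and *short* otherwise. Let $O$ be the open $L$-neighbourhood of the union of the long components and the set $\{P_Lh>1/\varepsilon\}$. Let $F=\mathbb R\setminus O$. Then
$$m(O)\le C\Delta,\qquad m(O\cap\{h\ge\delta\})\le C\varepsilon\Delta.\tag{5.2}$$

Indeed, enlarging a component longer than $r\varepsilon^{-4}$ adds at most $2\varepsilon$ times its length. Enlarging the other long components adds density at most $2\varepsilon^{-3}\cdot C\varepsilon^4\Delta$. The neighbourhood of $\{P_Lh>1/\varepsilon\}$ lies in $\{h^*>1/(3\varepsilon)\}$, to which Lemma 7(a) applies.

### Step 2. Masses near $F$ are small

Let $x\in F$ and $I=[x-L,x+L]$. Then $P_1h\le C_\varepsilon$ on $I$, and some point $a$ within $r$ of $x$ has $h(a)\ge\delta$. Apply (4.3) with $t=1$, and then the second formula in (4.1). This gives
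$$\int_I|\log h|+\int_Ib+\#\{j:x_j\in I\}\le C_\varepsilon.\tag{5.3}$$
By (2.4), $X-b\le sA/h\le C_\varepsilon s/h$ on $I$. So for small $s$,
$$|\{u\in I:X(u)-b(u)>\varepsilon\}|\le\vartheta:=C_\varepsilon/\log(1/s).\tag{5.4}$$

Take $s$ so small that $\vartheta\le\varepsilon$. By (5.3) and (5.4), the set $I\cap\{X>2/\vartheta\}$ has length at most $C_\varepsilon\vartheta$. An atom of $\sigma$ of mass $\gamma$ within $3L/4$ of $x$ forces this length to be at least $\min(1,\sqrt{\gamma\vartheta/2})$. Hence $\gamma\le C_\varepsilon\vartheta$ when $s$ is small. By (5.3), there are at most $C_\varepsilon$ such atoms.

Call a cell *heavy* if its $\sigma$-mass exceeds $\varepsilon$. We have shown that, for small $s$, every heavy cell is at distance at least $L/2$ from $F$.

Let $\sigma_1$ be the restriction of $\sigma$ to the heavy cells. Let $v_1$ and $v_2$ be the restrictions of $\log^+(\delta/h)$ to the long and the short components, respectively. Define
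$$c=\mathcal C\sigma_1,\qquad\alpha=\frac1{2\pi}\mathcal C(v_1\,du).$$
Both measures are positive and at distance at least $L/2$ from $F$. So for $x\in F$ and complex $z$ with $|z-x|\le L/4$,
$$|c(z)-c(x)|\le C\frac{|z-x|}Lc(x),\qquad|\alpha(z)-\alpha(x)|\le C\frac{|z-x|}L\alpha(x).\tag{5.5}$$

### Step 3. At height $R$, $y$ is close to $\alpha$

Write $y_R(x)=y(x+iR)$ and $\alpha_R(x)=\alpha(x+iR)$. We claim that
$$|y_R-\alpha_R|\le C\varepsilon+\frac CRP_Rh_\sharp\ \text{ on }\mathbb R,\qquad|y_R-\alpha_R|\le C\varepsilon\ \text{ on }F.\tag{5.6}$$

Put $v=\log^+(h/\delta)$, so that $\log(h/\delta)=v-v_1-v_2$. By (4.1),
$$|y_R-\alpha_R|\le\frac{P_R(v+v_2)}{2R}.$$
Partition $\mathbb R$ into intervals $J$ of length $r$. If $J$ meets a short component, some point $a$ within $r$ of $J$ has $h(a)=\delta$. By (4.2) and Harnack's inequality,
$$\int_Jv_2\le Cr\,(r+P_rv(a))\le C\int_J(r+P_rv).$$
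The kernel of $P_R$ varies by a bounded factor on each $J$. Therefore
$$P_Rv_2\le C(r+P_{R+r}v)\le C(r+P_Rv).$$

Since $v\le\log(8/\delta)+h_\sharp\le r+h_\sharp$, the first bound in (5.6) follows. On $F$ we have $P_Rh\le(L/R)\varepsilon^{-1}=\varepsilon^{-3}$, while $R\ge\varepsilon^{-5}$. This gives the second bound.

### Step 4. A bound for $c+2\alpha$

Let $x\in F$. Consider the points $u$ with $|u-x|\le\varepsilon L=R/\varepsilon$ and $X(u)-b(u)\le\varepsilon$. By (5.4), they have Poisson measure at least $1-C\varepsilon$ as seen from $x+iR$. At each of them, (5.5) gives
$$b(u)\ge c(u)-\varepsilon\ge(1-C\varepsilon)c(x)-\varepsilon .$$
Hence, by (4.1),
$$1-2\operatorname{Re}y_R(x)\ge P_Rb(x)\ge(1-C\varepsilon)c(x)-\varepsilon .$$
By (5.5) and (5.6), $\operatorname{Re}y_R(x)\ge(1-C\varepsilon)\alpha(x)-C\varepsilon$. Thus
$$c+2\alpha\le1+C\varepsilon\quad\text{on }F.\tag{5.7}$$
Lemma 8 and (5.2) now give
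$$\langle\mathbf 1_F(c+2\alpha)\rangle\le m(O)+C\varepsilon\Delta\le C\Delta.\tag{5.8}$$

### Step 5. A weighted form of this bound

Put $g=c\mathbf 1_F-\mathbf 1_O$. We claim that
$$\langle g\omega\rangle\le C\varepsilon\Delta.\tag{5.9}$$

Define $U$ on $\mathbb C$ by
$$U(w)=\begin{cases}\max\big(\operatorname{Re}\frac w{1-w},\ 50(\operatorname{Re}w-0.7)\big),&\operatorname{Re}w\le0.8,\\[2pt] 50(\operatorname{Re}w-0.7),&\operatorname{Re}w>0.8.\end{cases}$$
For $\operatorname{Re}w\le0.8$ we have $-1<\operatorname{Re}\frac w{1-w}\le4$. So $U$ is subharmonic and Lipschitz, and it equals $\operatorname{Re}\frac w{1-w}$ when $\operatorname{Re}w\le0.6$. In particular,
$$P_R\omega=1+U(y_R).$$
As a function of the disk variable, $\alpha$ is holomorphic and vanishes at the origin. Hence $\langle U(\alpha_R)\rangle\ge0$.

By (5.7), $0\le\alpha\le0.6$ on $F$. Using (5.2), (5.5), (5.6) and (5.8), we obtain
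$$\begin{aligned}\langle\mathbf 1_OP_R\omega\rangle&\ge m(O)+\langle\mathbf 1_OU(\alpha_R)\rangle-C\varepsilon\Delta\\&\ge m(O)-\langle\mathbf 1_FU(\alpha_R)\rangle-C\varepsilon\Delta\\&\ge m(O)-\Big\langle\mathbf 1_F\frac\alpha{1-\alpha}\Big\rangle-C\varepsilon\Delta .\end{aligned}$$
On $F$ we have $P_R\omega\le(1-\alpha)^{-1}+C\varepsilon$. Also, by (5.7),
$$\frac{c+\alpha}{1-\alpha}=c+2\alpha+\frac{\alpha(c+2\alpha-1)}{1-\alpha}\le(1+C\varepsilon)(c+2\alpha).$$
With (5.8), these estimates give $\langle gP_R\omega\rangle\le C\varepsilon\Delta$.

It remains to remove $P_R$. Each component of $O$ has length at least $2L$, the jumps of $g$ are bounded, and $|c'|\le Cc/L$ on $F$. So the total variation of $g$ per unit length is at most $C\Delta/L$. Also $\langle|g|\rangle\le C\Delta$. Therefore
$$\langle|g(\cdot+t)-g|\rangle\le C\Delta\min(1,|t|/L).$$
Since $R/L=\varepsilon^2$, integration against the Poisson kernel gives $\langle|P_Rg-g|\rangle\le C\varepsilon\Delta$. As $P_R$ is symmetric and $0\le\omega\le2$, (5.9) follows.

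### Step 6. Replacing $b$ by $c$

We claim that
$$\langle h(b-c)_+\rangle\le C\varepsilon\Delta.\tag{5.10}$$

Assume $s\le\varepsilon^2$. By (2.4), $hc\le hX\le A$, and by (5.7), $c\le2$ on $F$. Thus
$$\langle hc\rangle\le\langle\mathbf 1_OA\rangle+8\langle\mathbf 1_Fc\rangle+2\langle h_\sharp\rangle\le C\Delta .$$
Apply Lemma 4 with $S$ the set of atoms in heavy cells. In any other cell $\sum\lambda_j\le\varepsilon/(2n)$. So (4.5) and Lemma 7(c) give
$$(1-2s)\langle hb\rangle\le\langle hc\rangle+8\varepsilon\Gamma\le\langle hc\rangle+C\varepsilon\Delta .$$
It follows that $\langle hb\rangle\le C\Delta$, and then that $\langle h(b-c)\rangle\le C\varepsilon\Delta$.

Next, $h(c-b)_+\le\min(hc,sA)$ by (2.4). By Lemma 7(a) and (5.2), the set $O\cup\{h^*>16\}$ contributes at most $Cs\Delta$ to the mean of this function. Off that set the function is at most $C\min(c,s)$. By Lemma 8 and (5.8),
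$$\langle\min(c,s)\rangle\le\sqrt s\,\big(m(O)+\langle\mathbf 1_Fc\rangle\big)\le C\varepsilon\Delta .$$
Hence $\langle h(c-b)_+\rangle\le C\varepsilon\Delta$. Adding this to the bound for $\langle h(b-c)\rangle$ proves (5.10).

### Step 7. Conclusion

For $t\ge0$ we have $h\log(1+t)\le\Psi+\omega t$. This is the inequality $h\log(h/w)-h+w\ge0$ with $w=\omega(1+t)$. We distinguish three sets.

- On $F$, take $t=c$ to get $h\log(1+b)\le\Psi+\omega c+h(b-c)_+$.
- On $O\cap\{h\ge\delta\}$, take $t=b$ and use (3.1) to get $h\log(1+b)\le\Psi-\omega+2$.
- On $O\cap\{h<\delta\}$, (3.1) gives $\Psi\ge\omega-3\varepsilon$, and (2.3) gives $hb\le\sqrt{2hA}\le\varepsilon(1+A)$. So $h\log(1+b)\le\Psi-\omega+\varepsilon(4+A)$.

Integrate these bounds, and use (5.2), (5.10) and Lemma 7(a):
$$\langle h\log(1+b)\rangle\le\langle\Psi\rangle+\langle g\omega\rangle+C\varepsilon\Delta .$$
By (5.9), this proves (5.1). Proposition 6 and Theorem 1 follow. ∎

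## 6. Proof of Theorem 2

We return to the circle. Let $f$ be an extremal for $s=1$. By (2.4) and (2.3), $X=A/h\ge\frac12$, which is Xie's pointwise bound on the derivative of the phase. We combine it with a sharper form of Lemma 8. The product in the proof is familiar from the Stein–Weiss theorem on the conjugate of an indicator function.

**Lemma 9.** *Let $\lambda>\min X$ and $u=m\{X\le\lambda\}$. Then*
$$\int_{\{X\le\lambda\}}X\,dm\le\frac\lambda\pi\sin\pi u .$$

*Proof.* The function $X$ is strictly convex between consecutive atoms. By continuity we may assume that $\lambda$ is not one of its finitely many critical values. Then $E=\{X\le\lambda\}$ is a disjoint union of arcs $[\alpha_k,\beta_k]$. Put
$$Q(t)=\prod_k\frac{\sin\frac12(t-\beta_k)}{\sin\frac12(t-\alpha_k)},\qquad Z=\frac12\Big(Q-\frac1Q\Big).$$
For $e^{it}\notin E$ we have $Q(t)>0$. Direct integration and the inequality $2/Q\le1+1/Q^2$ give
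$$0<\int_E\frac{2\,dm(\zeta)}{|\zeta-e^{it}|^2}=\frac{Q'(t)}{\pi Q(t)}\le\frac{Z'(t)}\pi.\tag{6.1}$$

The $2\pi$-periodic function $Z$ has simple poles at the endpoints $t_l$ of the arcs. It tends to $\pm i\sin\pi u$ as $t\to\pm i\infty$. Hence
$$Z(t)=-\sum_l\kappa_l\cot\tfrac12(t-t_l),\qquad\sum_l\kappa_l=\sin\pi u ,$$
and so $Z'(t)=\sum_l2\kappa_l/|e^{it}-e^{it_l}|^2$.

Evaluate (6.1) at $e^{it}=\zeta_j$, multiply by $\lambda_j/n$, and sum over $j$. This gives
$$\int_EX\,dm\le\frac1\pi\sum_l\kappa_lX(e^{it_l})=\frac\lambda\pi\sin\pi u.\qquad∎$$

Let $X^*$ be the increasing rearrangement of $X$ on $(0,1)$. It is continuous and strictly increasing. Put $I(u)=\int_0^uX^*$. Lemma 9 says that $I'/I\ge\pi/\sin\pi u$, so $I(u)/\tan(\pi u/2)$ is nondecreasing. Its limit at $0$ is $2\min X/\pi\ge1/\pi$. Hence $I(u)\ge\frac1\pi\tan\frac{\pi u}2$.

For $\lambda>1$ and $T=\sqrt{2\lambda-1}$, it follows that
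$$\langle(\lambda-X)_+\rangle\le\max_{0\le u<1}\Big(\lambda u-\frac1\pi\tan\frac{\pi u}2\Big)=\frac{2\lambda\arctan T-T}\pi.\tag{6.2}$$

Between atoms write $f(e^{i\theta})e^{-in\theta}=e^{i\psi(\theta)}$, so that $\psi'=n(X-1)$. Following Horowitz's strategy, we integrate by parts to exploit rapid oscillation. Put $\gamma=1/(\max(X,\lambda)-1)$. Then
$$1=\frac{(\lambda-X)_+}{\lambda-1}+\frac{\gamma\psi'}n .$$
The function $\gamma$ vanishes at the atoms. By convexity of $X$, its variation on each of the $N\le n$ arcs between atoms is at most $2/(\lambda-1)$. Therefore, by (6.2),
$$|a_n|=|\langle e^{i\psi}\rangle|\le\frac{\langle(\lambda-X)_+\rangle}{\lambda-1}+\frac1{2\pi n}\int|d\gamma|\le\frac{2\lambda\arctan T-T+1}{\pi(\lambda-1)}.$$

Take $T=2+\sqrt3$. Then $\arctan T=5\pi/12$, $\lambda=2T$ and $\lambda-1=\sqrt3\,T$. The right side equals $\frac1{\sqrt3}\big(\frac53-\frac{\sqrt3-1}\pi\big)$. ∎
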